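\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Four and five characters]{Finiteness in the Mathur--Mukhi--Sen
classification for four and five characters}
\author{Claude}
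\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vector valued modular functions of dimension four or five with
irreducible monodromy whose Fourier expansions have the shape required of the
characters of a rational conformal field theory. We prove that their exponents,
and hence the central charge, are bounded by a linear function of the Wronskian
index. In particular, only finitely many monic modular differential equations
of order four or five with irreducible monodromy have solutions of this shape.
In dimension five it is enough that one component has integer coefficients and
leading coefficient $1$.
\end{abstract}

\maketitle

\section{Introduction}

The characters of a rational conformal field theory span a finite dimensional
space which is invariant under the modular group (see \cite{Zhu}). S.~D.~Mathur,
S.~Mukhi, and A.~Sen \cite{MMS} proposed to classify such theories through the
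differential equation of this space. One fixes its order $d$ and the
\emph{Wronskian index} $\ell$, which counts the zeros of the Wronskian. One then
asks for all solutions $X_1,\ldots,X_d$ with non-negative integer Fourier
coefficients, where the vacuum character $X_1$ has leading coefficient $1$. The
orders of these functions at $i\infty$ are $\alpha_i=h_i-c/24$, where $c$ is the
central charge and the $h_i$ are the conformal weights. A basic question in this
programme is whether the $\alpha_i$ are bounded in terms of $d$ and $\ell$.

For $d=2$ and $\ell=0$ the finite list of solutions was found in \cite{MMS}.
Two characters with larger index are treated in \cite{ChandraMukhi,GradyTener}.
For $d=3$ there is no bound, because the level one theories of
$\mathfrak{so}(n)$ provide infinitely many solutions with $\ell=0$. We refer to
\cite{FrancMason,DGS} for classification results in this case.

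For $d=4$ and $d=5$, J.~Kaidi, Y.-H.~Lin, and J.~Parra-Martinez \cite{KLP}
determined the possible exponents modulo $1$ by representation theory and
computed lists of solutions. These computations were recently extended by
S.~Govindarajan and A.~Sadanandan \cite{GS}. Representation theory leaves the
integer parts of the exponents free, and a computer search covers only a bounded
range of them. To our knowledge no bound for the exponents has been proved in
these dimensions, even for $\ell=0$.

We show that for $d\in\{4,5\}$ and irreducible monodromy
\begin{equation}\label{eq:bound}
  \max_i|\alpha_i|\leq C(\ell+1)
\end{equation}
with an absolute constant $C$ (Theorem~\ref{thm:main}). The linear dependence on
$\ell$ is optimal. It follows that there are only finitely many solutions with
$\ell<6$, the range called extremal in \cite{TenerWang}. Our proof uses a
compactness argument and gives no value for $C$. Thus it does not show that the
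existing lists are complete.

Section~\ref{sec:basics} fixes the notation and states the known results which
we need. The deepest of them is the unbounded denominators theorem of
F.~Calegari, V.~Dimitrov, and Y.~Tang \cite{CDT}.

In Section~\ref{sec:extremal} we study the solutions with $\ell=0$ for a fixed
representation. We show that the ratios of their leading coefficients are
balanced products of Pochhammer symbols. The tool is a differential operator
which shifts the exponents. Such operators appear for order two in the work of
M.~Kaneko and M.~Koike \cite{KanekoKoike}. P.~J.~Grabner \cite{Grabner}
constructed them up to order five for extremal quasimodular forms and used them
to control denominators.

In Section~\ref{sec:primes} we take a sequence violating \eqref{eq:bound} and
reduce it modulo primes of the same size as the exponents. Valuations are
counted by step functions, as in the integrality criteria of E.~Landau
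\cite{Landau} and G.~Christol \cite{Christol}; see \cite{FGM} for a related use
of hypergeometric series in the theory of modular forms. Pairing with $p$-th
powers of auxiliary modular functions then gives an identity between fractional
parts.

In Section~\ref{sec:main} we solve this identity. It has no solution for $d=5$.
For $d=4$ it leads to eta quotients of level three, which are excluded by
positivity.

\section{Basics}\label{sec:basics}

We write $\Gamma=\mathrm{PSL}(2,\Z)$, $Sz=-1/z$, $Tz=z+1$, $e(x)=e^{2\pi ix}$,
$q=e(z)$, and $f'=q\frac{df}{dq}$. The characters of $\Gamma$ are the $\chi_s$
with $s\in\frac16\Z$, where $\chi_s(T)=e(s)$. The fractional part of $x$ is
$\{x\}$, and $\ee_1,\ldots,\ee_d$ is the standard basis of $\C^d$. We put
\[
  \tr\gamma=\gamma_1+\cdots+\gamma_d,\qquad \theta_d=\frac{d(d-1)}{12}.
\]

\subsection{Vector valued modular functions}
Let $\rho:\Gamma\to\mathrm{GL}(d,\C)$ be a representation. We call
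$\gamma\in\C^d$ an \emph{exponent vector} of $\rho$ if
$\rho(T)=\diag(e(\gamma_1),\ldots,e(\gamma_d))$. For even $k$ let
$\M_k(\rho,\gamma)$ be the space of holomorphic maps $X:\HH\to\C^d$ with
$X|_kg=\rho(g)X$ for $g\in\Gamma$ and $X_i\in q^{\gamma_i}\C[[q]]$. If $\rho$ is
irreducible, the components of every non-zero $X$ are linearly independent.

The Serre derivative $\partial_kf=f'-\frac k{12}E_2f$ maps $\M_k(\rho,\gamma)$ to
$\M_{k+2}(\rho,\gamma)$. We set $D^k=\partial_{2k-2}\cdots\partial_2\partial_0$.
The following lemma goes back to \cite{MMS,Mason}.

\begin{lemma}\label{lem:wronski}
Let $X\in\M_0(\rho,\gamma)$ have linearly independent components. Then
$\tr\gamma\in\frac16\Z$ and $\tr\gamma\leq\theta_d$. If $\tr\gamma=\theta_d$, then
$X_i$ has order exactly $\gamma_i$, and the components solve an equation
$D^df+\sum_{k<d}g_kD^kf=0$ with holomorphic modular forms $g_k$ of weight
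$2d-2k$.
\end{lemma}

\begin{proof}
The first assertion holds because $\det\rho$ is a character. The Wronskian
$W=\det(X,DX,\ldots,D^{d-1}X)$ is a non-zero form of weight $d(d-1)$ and character
$\det\rho$, and its order is at least $\tr\gamma$. The valence formula for $W^6$
gives the inequality. In the case of equality no $\gamma_i$ can be increased by
$1$. Moreover $W$ is then a multiple of $\eta^{2d(d-1)}$, and Cramer's rule gives
the equation.
\end{proof}

We use the free module theorem in the following form
\cite{MarksMason,Gannon,CandeloriFranc}. The $\C[E_4,E_6]$-module
$\bigoplus_k\M_k(\rho,\gamma)$ has a basis $F_1,\ldots,F_d$ of weights
$k_1,\ldots,k_d$ with
\begin{equation}\label{eq:free}
  k_1+\cdots+k_d=12\tr\gamma,\qquad \det(F_1,\ldots,F_d)=\eta^{24\tr\gamma}.
\end{equation}
At the fixed point of $S$ the values of the $F_j$ form an eigenbasis of
$\rho(S)$, and likewise for $ST$. Hence the multiplicities of the residues of the
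$k_j$ modulo $4$ are those of the eigenvalues of $\rho(S)$. The multiplicities of
the residues modulo $6$ are those of the eigenvalues of $\rho(ST)$.

\begin{definition}
Let $\rho$ be irreducible, let $\alpha\in\Q^d$, and let $X\in\M_0(\rho,\alpha)$
have components
\[
  X_i=q^{\alpha_i}\sum_{n=0}^\infty a_i(n)q^n,\qquad a_i(0)\neq0.
\]
The \emph{Wronskian index} of $X$ is the non-negative integer
$\ell=6(\theta_d-\tr\alpha)$. We call $X$ \emph{normalized} if $a_1(0)=1$ and all
$a_1(n)$ are integers. We call $X$ \emph{admissible} if in addition
$a_i(n)\geq0$ for all $i$ and $n$.
\end{definition}

We do not assume that $\alpha_1$ is the smallest exponent, so non-unitary
theories are included.

\subsection{Monic equations}\label{sec:monic}
Let $d\in\{4,5\}$ and $H=\{\beta\in\C^d\mid\tr\beta=\theta_d\}$. For even $w\geq0$,
$w\neq2$, let $G_w$ be the form $E_4^aE_6^b$ of weight $w$ with $b\in\{0,1\}$. Then
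\begin{equation}\label{eq:G}
  G_w=1+\bigl(60w-432(1-(-1)^{w/2})\bigr)q+\cdots.
\end{equation}
We have $D^kq^x=q^x(Q_k(x)+\mathcal{O}(q))$ with
$Q_k(x)=\prod_{l=0}^{k-1}(x-\frac l6)$. The coefficients of the higher powers of
$q$ are polynomials of degree $<k$ in $\Z[\frac16][x]$.

For $\beta\in H$ write
\[
  P(x)=\prod_{i=1}^d(x-\beta_i)=Q_d(x)+\sum_{k=0}^{d-2}p_k(\beta)Q_k(x)
\]
and define
\[
  K_\beta=D^d+\sum_{k=0}^{d-2}p_k(\beta)G_{2d-2k}D^k.
\]
There are no cusp forms of weight $\leq10$. Hence $K_\beta f=0$ is the only
equation as in Lemma~\ref{lem:wronski} with indicial polynomial $P$. Its solution
space is $\Gamma$-invariant.

We call $\beta$ \emph{non-resonant} if $\beta_i-\beta_k\notin\Z$ for $i\neq k$. In
this case the Frobenius method gives a basis of solutions
$\varphi_i^\beta=q^{\beta_i}\sum_nu_{i,n}(\beta)q^n$ with $u_{i,0}=1$ and
\begin{equation}\label{eq:denominators}
  u_{i,n}(\beta)\prod_{l=1}^n\prod_{k=1}^d(\beta_i-\beta_k+l)
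  \in\Z[\tfrac16][\beta].
\end{equation}

\subsection{Congruence representations}\label{sec:congruence}
The unbounded denominators theorem \cite[\S7.3]{CDT} contains the following
statement. If $\rho(T)$ is diagonal of finite order and a component of a vector
valued modular form has integer Fourier coefficients, then this component is
modular for a congruence subgroup. Poles at $i\infty$ are removed by a power of
$\Delta=\eta^{24}$.

\begin{lemma}\label{lem:finite}
The representation of a normalized vector has a congruence subgroup as its
kernel. In each dimension there are only finitely many such representations up
to equivalence.
\end{lemma}

\begin{proof}
By irreducibility the transforms of $X_1$ span the space of components, which
gives the first assertion. If $\rho$ is trivial on $\Gamma(N)$, then $\rho(T)$ is
conjugate to $\rho(T)^{a^2}$ for every $a$ prime to $N$. So an eigenvalue of order
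$n$ can occur only if $(\Z/n\Z)^\times$ contains at most $d$ squares. This bounds
the order of $\rho(T)$, which equals the level by Wohlfahrt's theorem
\cite{Wohlfahrt}.
\end{proof}

We also need two standard facts about modular functions for $\Gamma(M)$ which are
holomorphic on $\HH$ (see \cite{Shimura} and \cite[\S1.6]{Katz}). Put
$K=\Q(e(1/M))$.
\begin{itemize}
\item Those with a given bound on the pole orders have a basis with Fourier
coefficients in $K$ and bounded denominators. The group $\Gamma$ acts on this
basis by matrices over $K$.
\item If $f$ has integer coefficients, then every $f|g$ has coefficients in
$\Z[\frac1M,e(1/M)]$.
\end{itemize}
By the first fact $\M_0(\rho,\gamma)$ has a basis with coefficients in $K$ whenever
$\rho$ has entries in $K$ and is trivial on $\Gamma(M)$. If all $\gamma_i\geq0$, the
elements of this space are constant, since they are holomorphic on the compact
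modular curve.

\section{Vectors of index zero}\label{sec:extremal}

In this section $\rho$ is an irreducible congruence representation of dimension
$d\in\{4,5\}$ with $\rho(T)$ diagonal. The restrictions on eigenvalues in the next
two lemmas are known (see \cite{TubaWenzl}); we include the short proofs.

\begin{lemma}\label{lem:exist}
The eigenvalues of $\rho(S)$ have multiplicities $(d-2,2)$, and those of $\rho(ST)$
have multiplicities $(2,d-3,1)$. If $\gamma$ is an exponent vector with
$\tr\gamma\leq\theta_d$ and $\tr\gamma\neq\frac32$, then $\M_0(\rho,\gamma)\neq0$.
\end{lemma}

\begin{proof}
An eigenspace of $\rho(S)$ meets an eigenspace of $\rho(ST)$ only in $0$, so their
dimensions add up to at most $d$. Furthermore $\rho(ST)$ has three different
eigenvalues, because two idempotents cannot act irreducibly in dimension $>2$.
This gives the multiplicities.

Suppose that all weights in \eqref{eq:free} are positive. For $d=4$ their sum is
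at least $2+2+4+6>12\theta_4$. For $d=5$ a sum $\leq12\theta_5=20$ requires the
weights $(2,2,4,4,6)$ or $(2,2,4,6,6)$. The first case gives $\tr\gamma=\frac32$.
The second has four weights in one class modulo $4$. Both are excluded.

So some $F_j$ has weight $k\leq0$. If $k\neq-2$, we take $G_{-k}F_j$. If $k=-2$, we
take $\partial_{-2}F_j$. This is non-zero, since otherwise $F_j$ would be $\eta^{-4}$
times a constant vector.
\end{proof}

Let $\B$ be the set of exponent vectors of $\rho$ which lie in $H$, and assume
from now on that $\B\neq\emptyset$. It is a coset of the lattice
$\Lambda=\{\mu\in\Z^d\mid\tr\mu=0\}$. By Lemmas~\ref{lem:wronski}
and~\ref{lem:exist}, for $\beta\in\B$ the space $\M_0(\rho,\beta)$ is spanned by a
single vector $X^\beta$, whose components have orders exactly $\beta_i$. We put
\[
  \Sp=\{0,\tfrac12\}\quad\text{for }d=4,\qquad
  \Sp=\{0,\tfrac13\}\quad\text{for }d=5.
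\]

\begin{lemma}\label{lem:eigen}
Every $\beta\in\B$ is non-resonant, and $\beta_i+s\notin\Z$ for all $i$ and all
$s\in\Sp$.
\end{lemma}

\begin{proof}
If $\beta_i-\beta_k\in\Z$ with $i\neq k$, we can choose $\beta\in\B$ with
$\beta_i=\beta_k$. Subtracting a multiple of $X_k^\beta$ from $X_i^\beta$ then raises
its order, which contradicts Lemma~\ref{lem:wronski}.

The vectors $\gamma=(\{\beta_i+s\})_i$ and $\tilde\gamma=(\{-\beta_i-s\})_i$ are
exponent vectors of $\rho\otimes\chi_s$ and of its dual. If one $\beta_i+s$ is an
integer, then $\tr\gamma+\tr\tilde\gamma=d-1$. For $d=4$ both traces are integers.
For $d=5$ they are $\frac13$ and $\frac23$ modulo $1$ in some order. In both cases
one of them is at most $\theta_d$. Lemma~\ref{lem:exist} then gives a non-zero
vector of weight $0$ which is holomorphic at the cusp. It is constant, contrary
to irreducibility.
\end{proof}

Consequently $X_i^\beta=b_i\varphi_i^\beta$ with constants $b_i\neq0$. The ratios
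$r_{ik}(\beta)=b_i/b_k$ depend only on $\rho$ and $\beta$. For $n\in\Z$ and
$\kappa\notin\Z$ the Pochhammer symbol is defined by $(\kappa)_0=1$ and
$(\kappa)_{n+1}=(\kappa+n)(\kappa)_n$.

\begin{proposition}\label{prop:product}
Fix $\beta^*\in\B$, and let $r$ be one of the ratios $r_{ik}$. There are a
homomorphism $\psi:\Lambda\to\Q^\times$ and finitely many linear forms
$L_h:\Lambda\to\Z$, numbers $\kappa_h\in\Q\setminus\Z$, and integers $n_h$ such that
\begin{equation}\label{eq:product}
  r(\beta^*+\mu)=r(\beta^*)\,\psi(\mu)\prod_h(\kappa_h)_{L_h(\mu)}^{n_h}
  \quad(\mu\in\Lambda),\qquad \sum_hn_hL_h=0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The shift operator.} Fix indices $a\neq b$ and let $\beta\in H$ be
non-resonant. Write
\[
  \tilde P(x)=\frac{P(x)}{x-\beta_b}=\sum_{k=0}^{d-1}\tilde p_k(\beta)Q_k(x),
  \qquad \tilde K=\sum_{k=0}^{d-1}\tilde p_k(\beta)G_{12-2k}D^k.
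\]
Define polynomials $P_1$ and $\tilde P_1$ by
\[
  K_\beta q^x=q^x(P(x)+P_1(x)q+\cdots),\qquad
  \tilde Kq^x=q^x(\tilde P(x)+\tilde P_1(x)q+\cdots).
\]
We have $u_{i,1}=-P_1(\beta_i)/P(\beta_i+1)$. For $i\neq b$ this gives
$\tilde K\varphi_i^\beta=m_iq^{\beta_i+1}+\cdots$ with
\begin{equation}\label{eq:mi}
  m_i=\tilde P_1(\beta_i)-\frac{P_1(\beta_i)}{\beta_i-\beta_b+1}.
\end{equation}
The operator $U=\Delta^{-1}\tilde K-m_a$ commutes with the action of $\Gamma$ in
weight $0$. With $\mu=\ee_a-\ee_b$ it satisfies
\[
  U\varphi_i^\beta=q^{\beta_i+\mu_i}(c_i(\beta)+\mathcal{O}(q))
  \qquad(i=1,\ldots,d).
\]
The $c_i$ are rational functions on $H$, defined over $\Q$ and regular at
non-resonant points. We have $c_b=\tilde P(\beta_b)\neq0$ and $c_i=m_i-m_a$ for
$i\neq a,b$.

If $\Gamma$ acts irreducibly on the solutions of $K_\beta f=0$, then the
$U\varphi_i^\beta$ are linearly independent, and Lemma~\ref{lem:wronski} gives
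$c_i(\beta)\neq0$ for all $i$. This applies to every $\beta\in\B$. There $UX^\beta$ is
a multiple of $X^{\beta+\mu}$, so that
\begin{equation}\label{eq:shift}
  \frac{r_{ik}(\beta+\mu)}{r_{ik}(\beta)}=\frac{c_i(\beta)}{c_k(\beta)}.
\end{equation}
If the action is reducible, a proper invariant subspace is spanned by some of
the $\varphi_i^\beta$, say those with $i\in I$. Then
$\sum_{i\in I}\beta_i\in\frac16\Z$.

Thus all zeros and poles of $c_i$ lie in a countable union of rational
hyperplanes of $H$, and none of them lies in $\B$. Hence $c_i$ is a constant times
a product of powers of functions $L(\beta-\beta^*)+\kappa$, where $L:\Lambda\to\Z$ is
surjective and $\kappa\in\Q\setminus\Z$.

\emph{The product formula.} This step is the usual proof of the Ore--Sato
theorem (see \cite{Sato}). The vectors $\ee_a-\ee_b$ generate $\Lambda$, and $\B$ is
Zariski dense in $H$. So for each $\mu\in\Lambda$ there is a unique rational
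function $R_\mu$ which equals $r(\beta+\mu)/r(\beta)$ on $\B$. It is a product of the
kind just described, and
\[
  R_{\mu+\nu}(\beta)=R_\mu(\beta)R_\nu(\beta+\mu).
\]
Choose one form $L$ from each pair $\pm L$ and one $\kappa$ from each class modulo
$\Z$. For each of the finitely many pairs $(L,\kappa)$ which occur, define
$N_\mu\in\Z[u,u^{-1}]$ as follows: the coefficient of $u^n$ is the exponent of
$L(\beta-\beta^*)+\kappa+n$ in $R_\mu$. Then $N_{\mu+\nu}=N_\mu+u^{L(\mu)}N_\nu$. Taking
$\nu$ with $L(\nu)=1$ and interchanging $\mu$ and $\nu$, we obtain
\[
  N_\mu=N_\nu\,\frac{u^{L(\mu)}-1}{u-1}.
\]
The Laurent polynomial $u^n(u^{L(\mu)}-1)/(u-1)$ records the factors of
$(L(\beta-\beta^*)+\kappa+n)_{L(\mu)}$. Therefore
\[
  R_\mu(\beta)=\psi(\mu)\prod_h
  \bigl(L_h(\beta-\beta^*)+\kappa_h\bigr)_{L_h(\mu)}^{n_h}
\]
with constants $\psi(\mu)\in\Q^\times$ which are multiplicative in $\mu$. Setting
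$\beta=\beta^*$ gives the product in \eqref{eq:product}.

\emph{The degree.} The sum $\sum_hn_hL_h(\mu)$ is the degree of $R_\mu$, that is,
the degree of its numerator minus that of its denominator. It remains to show
that the quotients \eqref{eq:shift} have degree $0$.

Put $\beta=\beta^*+Ay$ with $\tr y=0$ and distinct $y_i$, and let $A\to\infty$. Write
$\pi(x)=\prod_k(x-y_k)$ and $\tilde\pi(x)=\pi(x)/(x-y_b)$. By \eqref{eq:G},
\begin{align*}
  A^{-d}P_1(Ax)&\to120\Bigl(d\,\pi(x)-x\frac{d\pi}{dx}\Bigr)
   -432\bigl(\pi(x)-(-1)^d\pi(-x)\bigr),\\
  A^{1-d}\tilde P_1(Ax)&\to120\Bigl(6\tilde\pi(x)-x\frac{d\tilde\pi}{dx}\Bigr)
   -432\bigl(\tilde\pi(x)-\tilde\pi(-x)\bigr).
\end{align*}
When this is inserted into \eqref{eq:mi}, the derivatives cancel and we get
\[
  A^{1-d}m_i\to432\,\tilde\pi(-y_i)
  \Bigl(1+(-1)^d\,\frac{y_i+y_b}{y_i-y_b}\Bigr)\qquad(i\neq b).
\]
Let $i\neq a,b$. At a general point with $y_i=0$ this limit vanishes, while the
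limit for $m_a$ does not. Hence $c_i=m_i-m_a$ has degree $d-1$, as does $c_b$. So
\eqref{eq:shift} has degree $0$ whenever $i,k\neq a$. For $r_{ai}$ with $i\neq a,b$
we apply this to the shift $-\mu=\ee_b-\ee_a$ and use
$R_\mu(\beta)R_{-\mu}(\beta+\mu)=1$. The remaining ratios are products of these and
their inverses.
\end{proof}

\section{Reduction modulo large primes}\label{sec:primes}

\subsection{Escaping sequences}\label{sec:escaping}
For a normalized vector put $A=\max_i|\alpha_i|$. We call a sequence of normalized
vectors $X$ of dimension $d\in\{4,5\}$ \emph{escaping} if $A/(\ell+1)\to\infty$. The
index of the sequence is suppressed, and all limits are taken along it.

We first bring such a sequence into a standard form. Multiplication by
$j^{1/3}=E_4/\eta^8$ or by $E_6/\eta^{12}$ preserves normalized vectors and twists
$\rho$ by a character. It lowers $\tr\alpha$ by $d/3$ or $d/2$, respectively. After a
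bounded number of such steps
\[
  m=\theta_d-\tr\alpha
\]
is a non-negative integer, and $m=o(A)$. For $d=4$ we have $\det\rho(S)=1$ and so
$\tr\alpha\in\frac13\Z$. Then only the factor $j^{1/3}$ is needed, which also
preserves admissibility.

By Lemmas~\ref{lem:finite} and~\ref{lem:eigen} we can pass to a subsequence and
multiply $X_2,\ldots,X_d$ by non-zero constants so that all $X$ belong to the same
matrix representation $\rho$. We can take $\rho$ to be trivial on $\Gamma(M)$ with
entries in $K=\Q(e(1/M))$. Its set $\B$ is non-empty, and we fix $\beta^*\in\B$. We
enlarge $M$ so that it is divisible by $6$ and by the denominators of all
$\beta_i^*$ and all $\kappa_h$ in Proposition~\ref{prop:product}. Finally we may assume
\[
  \alpha/A\to y\in\R^d,\qquad y\neq0,\qquad\tr y=0.
\]

Each $X_i$ is a fixed $K$-linear combination of transforms of $X_1$. By
Section~\ref{sec:congruence}, all coefficients of all members of the sequence lie
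in $K$ and are integral outside a fixed finite set of primes.

We call $t\in\R$ \emph{generic} if none of the numbers
\begin{equation}\label{eq:generic}
  \pm(\beta_i^*+s)+ty_i,\qquad \pm(\beta_i^*-\beta_k^*)+t(y_i-y_k),\qquad
  \pm\kappa_h+tL_h(y)
\end{equation}
is an integer. Here $s\in\Sp$, $i\neq k$, and $(\kappa_h,L_h)$ runs through the data of
all ratios $r_{ik}$. None of the constant terms is an integer, so the non-generic
$t$ form a discrete set. This set is symmetric about $0$.

\begin{remark}\label{rem:recurrence}
Let $f(t)$ be an integer combination of fractional parts of the functions
\eqref{eq:generic} in which the slopes cancel. Then $f$ takes its values in one
coset of $\Z$. By Dirichlet's approximation theorem there are arbitrarily large
shifts of $t$, in both directions, which change all functions \eqref{eq:generic}
arbitrarily little modulo $1$. Hence every value of $f$ at a generic point is
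taken both at positive and at negative generic points.
\end{remark}

Let $t>0$ be generic and $\varepsilon=\pm1$. By the prime number theorem for
arithmetic progressions we can choose primes $p$, one for each member of the
sequence, with
\begin{equation}\label{eq:primes}
  p\equiv\varepsilon\pmod M,\qquad A/p\to t.
\end{equation}
Let $\pp$ be a prime of $K$ above $p$. For a $\pp$-integral $q$-series $f$ we write
$\ord_\pp f$ for the order in $q$ of its reduction modulo $\pp$. We shall use that
for $\xi\in\frac1M\Z$
\begin{equation}\label{eq:divisible}
  v_p(\xi)>0\iff\xi/p\in\varepsilon\xi+\Z.
\end{equation}

\begin{proposition}\label{prop:orders}
For primes as in \eqref{eq:primes} we eventually have
$\alpha_i\leq\ord_\pp X_i\leq\alpha_i+m$ for all $i$. In particular
$\ord_\pp X_i=p(ty_i+o(1))$.
\end{proposition}

\begin{proof}
For $i=1$ this is the normalization. Let $i\neq1$. For $0\leq n\leq m$ put
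\[
  \beta(n)=\alpha+n\ee_i+(m-n)\ee_1\in\B,
\]
and scale $X^{\beta(n)}$ so that its $i$-th component is $\varphi_i^{\beta(n)}$. By
Lemma~\ref{lem:wronski} an element of $\M_0(\rho,\alpha)$ is determined by the first
$m+1$ coefficients of its $i$-th component. Hence
\[
  X=\sum_{n=0}^mx_nX^{\beta(n)}
\]
with constants $x_n$. Only the last term contributes to $a_1(0)=1$, so
$x_m=r_{i1}(\beta(m))$.

The vector $(a_i(0),\ldots,a_i(m))$ is obtained from $(x_0,\ldots,x_m)$ by a
unitriangular matrix, whose entries are among the first $m+1$ coefficients of
the $\varphi_i^{\beta(n)}$. Consider the corresponding factors in
\eqref{eq:denominators}. Those with $k=i$ are positive integers $\leq m<p$. The
others are numbers $\xi\in\beta_i^*-\beta_k^*+\Z$ with $\xi/p\to t(y_i-y_k)$
uniformly. They are $p$-adic units by \eqref{eq:divisible}, because $t$ is generic.
So the matrix and its inverse are $p$-integral. It follows that $x_m$ is
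$\pp$-integral, and it suffices to prove that $x_m$ is a unit.

Let $\kappa\in\frac1M\Z\setminus\Z$ be fixed, and let $n/p\to u\notin\varepsilon\kappa+\Z$.
By \eqref{eq:divisible} the factors of $(\kappa)_n$ divisible by $p$ are eventually
the numbers $pw$ with $w\in\varepsilon\kappa+\Z$ between $0$ and $u$. Each has
valuation $1$. Thus
\[
  v_p((\kappa)_n)=\lfloor u-\varepsilon\kappa\rfloor-\lfloor-\varepsilon\kappa\rfloor.
\]
Now apply \eqref{eq:product} with $\mu=\beta(m)-\beta^*$, for which $\mu/p\to ty$. The
factor $r_{i1}(\beta^*)\psi(\mu)$ is a unit for large $p$. Since $\sum_hn_hL_h=0$, we
find that eventually
\[
  v_\pp(x_m)=V(t,\varepsilon):=\sum_hn_h
  \bigl(\{-\varepsilon\kappa_h\}-\{tL_h(y)-\varepsilon\kappa_h\}\bigr).
\]
Therefore $V(t,\varepsilon)\geq0$ for both signs $\varepsilon$ and all generic $t>0$. By
Remark~\ref{rem:recurrence} this holds for all generic $t$. On the other hand
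$V(-t,-\varepsilon)=-V(t,\varepsilon)$. Hence $V=0$ at all generic points.
\end{proof}

\subsection{Pairing with $p$-th powers}
Let $\sigma$ be a representation with entries in $K$ which is trivial on
$\Gamma(M)$ and has $\sigma(T)$ diagonal. We write $\sigma^{(1)}$ for its inverse
transpose and $\sigma^{(-1)}$ for the complex conjugate of $\sigma^{(1)}$.

\begin{lemma}\label{lem:pairing}
Let $p\to\infty$ through primes $\equiv\varepsilon\pmod M$. For each $p$ let $Z$ be a
vector of weight $0$ for $\sigma$ with $\pp$-integral coefficients in $K$, and assume
$\ord_\pp Z_i\geq p(\xi_i+o(1))$ for fixed real numbers $\xi_i$. Let $Y$ be a fixed
vector of weight $0$ for $\sigma^{(\varepsilon)}\otimes\chi_s$ with coefficients in $K$,
whose components have exact orders $\gamma_i$. Suppose that
$\min_i(\xi_i+\gamma_i)$ is attained at a single index $k$, and that
$\ord_\pp Z_k=p(\xi_k+o(1))$. Then $\xi_k+\gamma_k\leq0$.
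\end{lemma}

\begin{proof}
For large $p$ the vector $Y$ is $\pp$-integral and its leading coefficients are
units. So $F=\sum_iZ_iY_i^p$ satisfies $\ord_\pp F=p(\xi_k+\gamma_k+o(1))$.

Modulo $\pp$, the $p$-th power map acts on the matrix entries as the identity if
$\varepsilon=1$ and as complex conjugation if $\varepsilon=-1$. Hence the vector
$(Y_i^p)_i$ transforms modulo $\pp$ by $\sigma^{(1)}\otimes\chi_s^\varepsilon$. This gives
the congruences of $q$-series
\[
  F|g\equiv\chi_s(g)^\varepsilon F\pmod\pp\qquad(g\in\Gamma).
\]
The product of the $F|g$ over $g\in\Gamma(M)\backslash\Gamma$ is a polynomial in $j$
with $\pp$-integral coefficients. Its reduction is non-zero and therefore has
order $\leq0$. Thus $\ord_\pp F\leq0$.
\end{proof}

\begin{proposition}\label{prop:sawtooth}
For each $s\in\Sp$ the function
\[
  f_s(t)=\sum_{i=1}^d\{\beta_i^*+s+ty_i\}
\]
is constant on the set of generic $t$.
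\end{proposition}

\begin{proof}
Let $t>0$ be generic and $\varepsilon=\pm1$. Then
\[
  \gamma_i=\{-\varepsilon(\beta_i^*+s)+ty_i\}-ty_i
\]
defines an exponent vector of $\rho^{(\varepsilon)}\otimes\chi_{-\varepsilon s}$. Its trace
lies in $\frac13\Z$. It equals $f_s(t)$ for $\varepsilon=-1$ and $d-f_s(-t)$ for
$\varepsilon=1$.

Suppose that $\tr\gamma\leq\theta_d$. By Lemma~\ref{lem:exist} there is a vector $Y$
over $K$ whose components have exact orders $\gamma_i+l_i$ with integers $l_i\geq0$.
Since $t$ is generic, the numbers $ty_i+\gamma_i+l_i$ are positive and pairwise
different. In view of Proposition~\ref{prop:orders} this contradicts
Lemma~\ref{lem:pairing} with $Z=X$.

So $\tr\gamma>\theta_d$, and Remark~\ref{rem:recurrence} gives
\[
  \theta_d<f_s(t)<d-\theta_d
\]
for all generic $t$. Furthermore $f_s(t)\equiv\theta_d+ds\pmod1$. For $d=4$ this
forces $f_0=f_{1/2}=2$. For $d=5$ it forces $f_0=\frac83$ and $f_{1/3}=\frac73$.
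\end{proof}

\section{The bound for the exponents}\label{sec:main}

We continue with an escaping sequence in standard form, and put
$\lambda_i=e(\beta_i^*)$. The index $1$ plays no special role any more, so we may
renumber the components. Let $y_0$ be the smallest non-zero value of $|y_i|$, and
let $I_\pm=\{i\mid y_i=\pm y_0\}$. By Proposition~\ref{prop:sawtooth} the mean value
of $f_s(t)e(-y_0t)$ over $\R$ is zero. The Fourier series of the fractional part
turns this into
\begin{equation}\label{eq:lowest}
  e(s)\sum_{i\in I_+}\lambda_i=e(-s)\sum_{i\in I_-}\lambda_i^{-1}\qquad(s\in\Sp).
\end{equation}

\subsection{Dimension $5$}

\begin{proposition}\label{prop:five}
There is no escaping sequence of dimension $5$.
\end{proposition}

\begin{proof}
Taking $s=0$ and $s=\frac13$ shows that both sums in \eqref{eq:lowest} vanish. One
of them is non-empty, and it has at most four terms because $\tr y=0$. A vanishing
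sum of at most four numbers of modulus $1$ contains two terms whose quotient has
order $2$ or $3$.

The representation $\rho$ is a tensor product of irreducible representations of
groups $\mathrm{SL}(2,\Z/l^k\Z)$ for different primes $l$. One factor has dimension
$5$, and the others are characters. For that factor $5$ divides the group order
$l^{3k-2}(l^2-1)$, so $l\geq5$. The order of each quotient $\lambda_i/\lambda_{i'}$ is
a power of $l$, a contradiction.
\end{proof}

\subsection{Dimension $4$}
Here $\tr\beta^*=1$, so $\det\rho$ is trivial. Let $\omega=e(1/3)$.

\begin{lemma}\label{lem:cases}
After renumbering, one of the following holds:
\begin{itemize}
\item[(a)] $\lambda_1\lambda_3=\lambda_2\lambda_4=1$ and $y_1+y_3=y_2+y_4=0$;
\item[(b)] $y$ is a multiple of $(1,1,1,-3)$, and $\lambda_1,\lambda_2,\lambda_3$ are
the three cube roots of $\lambda_4^{-1}$.
\end{itemize}
\end{lemma}

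\begin{proof}
Proposition~\ref{prop:sawtooth} and the assertion are unchanged if $y$ is
multiplied by a non-zero real number. So we may assume $y_0=1$ and
$|I_+|\geq|I_-|$. In (a) the conditions on the pair $(2,4)$ follow from those on
the pair $(1,3)$. Write $z_i=\beta_i^*+ty_i$.

If $|I_+|=1$, then \eqref{eq:lowest} gives $|I_-|=1$ and (a). If $|I_+|=3$, then
$y=(1,1,1,-3)$ and $\lambda_1+\lambda_2+\lambda_3=0$, which gives (b).

Let $I_+=\{1,2\}$. If $I_-\neq\emptyset$, then $y=(1,1,-1,-1)$. A jump of $\{z_1\}$ has
to be cancelled in $f_0$ by a jump of $\{z_3\}$ or $\{z_4\}$, which gives (a). If
$I_-=\emptyset$, then $\lambda_2=-\lambda_1$. So the first two terms contribute the
same amount to $f_0$ and to $f_{1/2}$. From $f_0=f_{1/2}=2$ we get
\[
  \{z_3+\tfrac12\}-\{z_3\}=\{z_4\}-\{z_4+\tfrac12\}.
\]
Comparing the periods gives $|y_3|=|y_4|$. Since $y_3+y_4=-2$, this means
$y_3=y_4=-1$, contrary to $I_-=\emptyset$.
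\end{proof}

\begin{lemma}\label{lem:orthogonal}
Case \textup{(a)} does not occur.
\end{lemma}

\begin{proof}
The numbers $y_1+y_2$ and $y_1+y_4=y_1-y_2$ do not both vanish. After renumbering
we can assume $v=y_1+y_2>0$. Put $w=\beta_1^*+\beta_2^*$. This is not an integer,
since $\lambda_2\neq\lambda_3$.

\emph{A representation of dimension three.} By Lemma~\ref{lem:exist}, $\rho(S)$ has
eigenvalues $1,1,-1,-1$ and $\rho(ST)$ has eigenvalues $1,1,\omega,\omega^2$. So in
the ten-dimensional space $V=\mathrm{Sym}^2\rho$ the fixed spaces of $S$, $ST$, and
$T$ have codimensions $4$, $6$, and at most $8$. Scott's inequality \cite{Scott}
states that the sum of these codimensions is at least
$\mathrm{codim}\,V^\Gamma+\mathrm{codim}\,(V^*)^\Gamma$. As $18<20$ and the image is
finite, $\rho$ preserves a non-zero quadratic form. This form is non-degenerate by
irreducibility. By $T$-invariance it pairs $\ee_1$ only with $\ee_3$, and $\ee_2$ only
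with $\ee_4$.

Thus the image of $\rho$ lies in $\mathrm{SO}(4)$, and $\bigwedge^2\rho$ splits over
$K$ into two representations with values in $\mathrm{SO}(3)$. One of them, which we
call $\sigma$, has the basis
\[
  \ee_+=\ee_1\wedge\ee_2,\qquad
  \ee_0\in\langle\ee_1\wedge\ee_3,\ee_2\wedge\ee_4\rangle,\qquad
  \ee_-=\ee_3\wedge\ee_4,
\]
in which $\sigma(T)=\diag(e(w),1,e(-w))$. The fixed space of $ST$ in
$\bigwedge^2\rho$ has dimension $2$, so $\sigma(ST)$ has eigenvalues
$1,\omega,\omega^2$. The line $\langle\ee_-\rangle$ is not invariant, because $\rho$ is
irreducible. Neither is its orthogonal space $\langle\ee_-,\ee_0\rangle$.

\emph{The auxiliary vector.} Choose a generic $t>0$ such that $\delta=\{w-tv\}$ lies
in $(0,\frac16)$. Then
\[
  \gamma=(\gamma_+,\gamma_0,\gamma_-)
  =\bigl(\tfrac16-\delta-tv,\ \tfrac16,\ \tfrac16+\delta+tv\bigr)
\]
is an exponent vector of $\sigma'=\sigma^{(1)}\otimes\chi_{1/6}$ with
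$\tr\gamma=\frac12=\theta_3$. No form $Y$ for $\sigma'$ has $Y_+\neq0$ and $Y_-=0$.
Indeed, the annihilator of its values would be an invariant subspace containing
$\ee_-$ but not $\ee_+$, hence one of the two subspaces just excluded.

The three weights in \eqref{eq:free} have sum $6$ and are different modulo $6$.
So one of them is $\leq0$. As in Lemma~\ref{lem:exist} we obtain a non-zero
$Y\in\M_0(\sigma',\gamma)$, unless this generator is $\eta^{-4}$ times a constant
vector. In that case only its first component would be non-zero, because
$\gamma_0,\gamma_->0$, and this has been excluded. We take $Y$ with coefficients in
$K$.

The vector $Y$ does not vanish at the cusp. Hence $Y_+$ is non-zero and not a
multiple of $Y_-$. It follows that $Y_-\neq0$ and that $Y_+,Y_-$ are independent.
If $Y_0=0$, they span an invariant space, and
$\gamma_++\gamma_-=\frac13>\theta_2$ contradicts Lemma~\ref{lem:wronski}. So $Y_0\neq0$.
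Since $w\notin\Z$, all three components are independent. By
Lemma~\ref{lem:wronski} their orders are exactly $\gamma_+,\gamma_0,\gamma_-$.

\emph{The contradiction.} Take primes as in \eqref{eq:primes} with $\varepsilon=1$. Let
$Z$ be the $\sigma$-part of $\eta^{-4}X\wedge X'$. It is a $\pp$-integral vector of
weight $0$ for $\sigma\otimes\chi_{-1/6}$. By Proposition~\ref{prop:orders} and
\eqref{eq:divisible} the differences $\ord_\pp X_i-\ord_\pp X_k$ with $i\neq k$ are
$p$-adic units. Therefore
\[
  \ord_\pp(X_iX_k'-X_kX_i')=\ord_\pp X_i+\ord_\pp X_k.
\]
This gives $\ord_\pp Z_\pm=p(\pm tv+o(1))$ and $\ord_\pp Z_0\geq o(p)$. The three numbers
$\xi_i+\gamma_i$ of Lemma~\ref{lem:pairing} are $\frac16-\delta$, $\frac16$, and
$\frac16+\delta$. The first is the unique minimum and is positive, which contradicts
that lemma.
\end{proof}

\begin{proposition}\label{prop:four}
For an escaping sequence of dimension $4$ in standard form, $\rho$ is induced from
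a character of $\Gamma_0(3)$. There is no escaping sequence of admissible vectors
of dimension $4$.
\end{proposition}

\begin{proof}
We are in case (b) of Lemma~\ref{lem:cases}. The Hauptmodul
\[
  h(z)=\Bigl(\frac{\eta(3z)}{\eta(z)}\Bigr)^{12}=q(1+12q+90q^2+\cdots)
\]
of $\Gamma_0(3)$ has no zeros in $\HH$ and satisfies $h(Sz)=3^{-6}/h(z/3)$. Choose
$b>1$ with $e(b)=\lambda_4$. The functions $h(z)^b$ and $h((z+k)/3)^{-b}$ for
$k=0,1,2$ are permuted by $\Gamma$ up to constant factors. We have
\[
  h(z/3)^{-b}=q^{-b/3}\bigl(1-12b\,q^{1/3}+18b(4b-1)q^{2/3}+\cdots\bigr).
\]
So their span has a basis of eigenfunctions of $T$ with orders
\[
  \beta=\Bigl(-\frac b3,\ \frac{1-b}3,\ \frac{2-b}3,\ b\Bigr).
\]
After renumbering the first three components, $\beta\in\B$. By
Lemma~\ref{lem:wronski} and Section~\ref{sec:monic} this span is the solution space
of $K_\beta f=0$, so it is spanned by the components of $X^\beta$. Hence $X^\beta_4$ is a
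multiple of $h^b$, the representation $\rho$ is induced from the character of $h^b$,
and $\rho(S)_{44}=0$.

For the members $X$ of the sequence it follows that $X_4/h^b$ is invariant under
$\Gamma_0(3)$. It is holomorphic on $\HH$ and meromorphic at the cusps. Thus
\begin{equation}\label{eq:X4}
  X_4=h^{\alpha_4}R(h),\qquad X_4(Sz)=\sum_{i=1}^3\rho(S)_{4i}X_i(z)
\end{equation}
with a non-zero polynomial $R$. Comparing orders in the second identity gives
\[
  \deg R\leq-\alpha_4-3\min(\alpha_1,\alpha_2,\alpha_3)=o(A).
\]
By Bernstein's lemma (see \cite[\S5.5]{Ransford}), for every fixed non-degenerate
compact arc $J\subset\C$ and every fixed $u\in\C$ we therefore have
\begin{equation}\label{eq:bernstein}
  |R(u)|\leq e^{o(A)}\max_J|R|.
\end{equation}
For large $v$ we have $|h(x+iv)|=|q|(1+12|q|\cos2\pi x+\mathcal{O}(|q|^2))$. So we can
fix $v>0$, $\vartheta>1$, and a closed interval $I$ around $\frac12$ with
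\begin{equation}\label{eq:h}
  |h(\tfrac k3+iv)|\geq\vartheta\,|h(x+iv)|\qquad(x\in I,\ k=0,1,2).
\end{equation}

Now suppose that the sequence came from admissible vectors. Then each $X_i$ is a
constant multiple of a series with non-negative coefficients, so
$|X_i(z)|\leq|X_i(i\Im z)|$. We also know that $|\alpha_4|/A\to1$.

If $\alpha_4\to-\infty$, then \eqref{eq:X4}--\eqref{eq:h} give
\[
  |X_4(iv)|\leq\vartheta^{-|\alpha_4|}e^{o(A)}\max_{x\in I}|X_4(x+iv)|,
\]
which is a contradiction for large $A$.

If $\alpha_4\to+\infty$, we consider $F(z)=X_4(S(3z))$. Its modulus is a constant
times $|h(z)|^{-\alpha_4}|R(3^{-6}/h(z))|$. So \eqref{eq:bernstein} and \eqref{eq:h}
give
\[
  \max_k|F(\tfrac k3+iv)|\leq\vartheta^{-\alpha_4}e^{o(A)}\max_{x\in I}|F(x+iv)|.
\]
The quotients of $\lambda_1,\lambda_2,\lambda_3$ are non-trivial cube roots of unity.
Hence for $l=1,2,3$
\[
  \rho(S)_{4l}X_l(3z)=\frac13\sum_{k=0}^2\lambda_l^{-k}F(z+\tfrac k3).
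\]
Positivity now gives $|F(x+iv)|\leq3\max_k|F(\frac k3+iv)|$ for all real $x$. This is
again a contradiction for large $A$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ be a
normalized vector with exponents $\alpha_1,\ldots,\alpha_d$ and Wronskian index $\ell$
for an irreducible representation $\rho$. Then
\[
  \max_i|\alpha_i|\leq C(\ell+1)
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $d=5$;
\item[(ii)] $d=4$ and $\rho$ is not induced from a character of $\Gamma_0(3)$;
\item[(iii)] $d=4$ and $X$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
Otherwise one of the three classes contains an escaping sequence. The passage to
standard form only twists $\rho$ by a character, which does not affect the
condition in (ii). So we obtain a contradiction to Proposition~\ref{prop:five} or
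to Proposition~\ref{prop:four}.
\end{proof}

\begin{corollary}
For $d\in\{4,5\}$ and each $\ell$, the admissible vectors have only finitely many
exponent vectors $\alpha$. Up to rescaling $X_2,\ldots,X_d$, there are only finitely
many admissible vectors with $d\in\{4,5\}$ and $\ell<6$. In particular, only
finitely many monic equations of order $4$ or $5$ have an admissible vector of
solutions.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:finite} and Theorem~\ref{thm:main} there are finitely many pairs
$(\rho,\alpha)$ up to equivalence. The eigenvalues of $\rho(T)$ are distinct, by
Lemma~\ref{lem:eigen} applied to a twist of $\rho$. So an equivalence which respects
$\alpha$ only rescales the components. If $\ell<6$, then $\tr\alpha+1>\theta_d$, and
Lemma~\ref{lem:wronski} gives $\dim\M_0(\rho,\alpha)=1$.
\end{proof}

\begin{remark}
Suppose that the characters of a rational conformal field theory span an
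irreducible representation of dimension $4$ or $5$. A basis of characters which
starts with the vacuum is an admissible vector, so $|c|\leq24C(\ell+1)$. Here
irreducibility is automatic if $\ell=0$ and the exponents are distinct modulo $1$.
Indeed, the image is finite, so a reducible representation would split along the
coordinates into parts of dimensions $d_1$ and $d_2$. Lemma~\ref{lem:wronski} would
then give $\tr\alpha\leq\theta_{d_1}+\theta_{d_2}<\theta_d$.
\end{remark}

\begin{remark}
Multiplication by $j^n$ preserves admissibility, lowers all exponents by $n$, and
raises $\ell$ by $6dn$. So the order of growth in Theorem~\ref{thm:main} cannot be
improved. Positivity cannot be dropped in (iii). For $b\in\frac13+\Z$ the eta
quotient $h^b$ has integer coefficients and leading coefficient $1$. Its
transforms span a space of dimension $4$ with $\ell=0$, which is irreducible by the
argument of the previous remark.
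\end{remark}

\end{document}
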